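\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1ex,leftmargin=2.6em,label={\rm(\roman*)}}
\setlist[itemize]{itemsep=0.5ex,leftmargin=2em}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lf}{\mathcal{L}^{\mathrm{f}}}
\newcommand{\Hf}{\mathcal{H}^{\mathrm{f}}}
\newcommand{\ff}{\mathfrak{f}}
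\newcommand{\pp}{\mathfrak{p}}
\newcommand{\QHod}{\text{$\Q$-$\mathrm{Hod}$}}
\newcommand{\lra}{\longrightarrow}
\let\phi\varphi
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cor}{Cor}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}

\title{Realizations of formal multiple polylogarithms via braid monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlton, Matveiakin, Radchenko and Rudenko attached to a field a Hopf algebra of formal multiple polylogarithms and constructed its Hodge and motivic realizations. We give a simpler proof of their result, which treats both realizations at once. Functoriality of the unipotent fundamental group and an elementary lemma on cyclic words take the place of variations of Hodge structure, their degenerations, and the regulator.
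\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Functional equations and their realizations}
The dilogarithm $\Li_2(t)=\sum_{m\geq 1}t^m/m^2$ satisfies
\begin{equation}\label{eq:duplication}
\Li_2(t^2)=2\Li_2(t)+2\Li_2(-t)\,.
\end{equation}
An identity of this kind is usually proved in two steps. One differentiates to see that the two sides differ by a constant, and one finds the constant by letting $t$ tend to a convenient point, often a singular one.

Charlton, Matveiakin, Radchenko and Rudenko \cite{CMRR}, guided by Goncharov's higher Bloch groups, turned this procedure into a definition. For an infinite field $F$ they consider a graded space $\cA(F)$ spanned by cyclic words $(x_0,\dots,x_n)$ with letters in $F$. A cobracket $\delta$ serves as the derivative, and specialization maps $\Sp_{t\to a}\colon\cA(F(t))\to\cA(F)$ serve as limits. The space of relations $\cR(F)$ consists of the differences $\Sp_{t\to0}R-\Sp_{t\to1}R$, where $R$ has weight at least two and $\delta R$ vanishes modulo relations of lower weight. Their main results \cite[\S2.3, \S5.1, \S5.2]{CMRR} can be collected as follows.

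\begin{theorem}\label{thm:main}
Let $F$ be an infinite field.
\begin{enumerate}
\item The space $\cA(F)$ is a Lie coalgebra and $\cR(F)$ is a Lie coideal. Hence $\Lf(F)=\cA(F)/\cR(F)$ is a graded Lie coalgebra, and its universal coenveloping coalgebra $\Hf(F)$ is a commutative graded connected Hopf algebra. The maps $\Sp_{t\to a}$, $a\in F$, induce morphisms $\Lf(F(t))\to\Lf(F)$.
\item If $F\subseteq\CC$, sending a word to its Hodge correlator defines a morphism of Lie coalgebras $\Lf(F)\to\cL^{\QHod}$. It induces a morphism from $\Hf(F)$ to the Hopf algebra $\cH^{\QHod}$ of framed mixed Hodge--Tate structures.
\item If $F$ is a number field, sending a word to its motivic correlator defines a morphism of Lie coalgebras $\Lf(F)\to\cL^{\cM}(F)$. It induces a morphism from $\Hf(F)$ to the Hopf algebra $\cH^{\cM}(F)$ of framed mixed Tate motives.
\end{enumerate}
\end{theorem}

The difficulty lies in (ii) and (iii), because letters may collide at $t=0$ and $t=1$. In \cite{CMRR}, part (ii) is proved by attaching to $R$ a variation of Hodge--Tate structures. An induction based on rigidity shows that this variation is constant, and its limits are computed by Malkin's specialization theorem \cite[Theorem~28]{Mal20}. Part (iii) is deduced from (ii) by a second induction, using Borel's theorem on the regulator and the comparison of the Borel and Beilinson regulators. We know of no other proof. In particular, Kupers, Rudenko and Sierra \cite{KRS1} obtain the realizations of their Goncharov Lie coalgebra from Theorem~\ref{thm:main}, and they use them in \cite{KRS2}.

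We prove (ii) and (iii) by one algebraic argument, carried out in a single weight. It involves no variations, limit Hodge structures, rigidity or regulators. Malkin's theorem is replaced by Lemma~\ref{lem:collision}, whose proof consists of inserting one letter into a minimal counterexample. The geometric input is the unipotent fundamental group, from which correlators are defined, together with the infinitesimal braid relations; it is listed in \S\ref{sec:pi1}. (Borel's work still underlies the construction of mixed Tate motives and motivic fundamental groups in \cite{DG05}, which is needed to state (iii).)

Two earlier ideas are close to ours. Wojtkowiak \cite{Woj96} and Nakamura--Wojtkowiak \cite{NW12} derived functional equations of iterated integrals from maps of fundamental groups. Constraining a derivation through its compatibility with braid groups goes back to Drinfeld \cite{Dri91} and Ihara \cite{Iha92}, and Lemma~\ref{lem:collision} is an analogue, for cyclic words and arbitrary collisions, of the description of the centralizer of a generator of the infinitesimal braid Lie algebra in \cite[Appendix~A]{AET10}.

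\subsection{Outline of the paper}
In \S\ref{sec:construction} we give the definitions and prove part (i). The ideas there are those of \cite{CMRR}, with the computations shortened by writing the cobracket as a sum over arcs.

The new argument is in \S\ref{sec:correlators}--\ref{sec:realizations}. Let $c$ be the composition of the correlator map with a linear functional. For a word $w$ with polynomial letters and a point $b$ where no letters collide, put $c_b(w)=c(w(b))$. Functionals on words form a Lie algebra, which contains the valuations $\nu_s$ of $F(t)$. In \S\ref{sec:monodromy} we show that $c_b$ commutes with $\nu_a$ after it is corrected by a Lie polynomial in the $\nu_s$. In \S\ref{sec:collisions} we show that a functional commuting with $\nu_a$ cannot tell $w$ from $w(a)$, unless all the letters collide. Therefore $c(\Sp_{t\to0}R)-c(\Sp_{t\to1}R)$ is the value on $R$ of a sum of commutators, and commutators vanish on elements with zero cobracket.

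\section{Construction of \texorpdfstring{$\Lf(F)$}{Lf(F)}}\label{sec:construction}
All vector spaces are over $\Q$, and $u\wedge v=u\otimes v-v\otimes u$. If $L$ is a graded space with a cobracket $\delta$, we equip $L^\vee=\bigoplus_n\Hom(L_n,\Q)$ with the bracket $[\phi,\psi]=(\phi\otimes\psi)\circ\delta$.

\subsection{Lie coalgebra \texorpdfstring{$\cC(X)$}{C(X)}}
Let $X$ be a set. A \emph{word} of weight $n\geq1$ is a tuple $w=(x_0,\dots,x_n)\in X^{n+1}$ up to rotation; indices are read modulo $n+1$. A word is \emph{trivial} if all its letters are equal. Let $\cC_n(X)$ be the space spanned by the words of weight $n$, with the trivial ones set to zero. Goncharov's cobracket on $\cC(X)=\bigoplus_n\cC_n(X)$ is
\begin{equation}\label{eq:cobracket}
\delta w=\sum_{j=0}^n\sum_{i=1}^{n-1}(x_j,\dots,x_{j+i})\wedge(x_j,x_{j+i+1},\dots,x_{j+n})\,.
\end{equation}
Expand the wedge products, and reindex the negative terms by $(j,i)\mapsto(j+i+1,n-i)$. This gives a sum over arcs, each arc being contracted to its first or to its last letter:
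\begin{equation}\label{eq:arcs}
\delta w=\sum_{j=0}^n\sum_{i=1}^{n-1}(x_j,\dots,x_{j+i})\otimes\bigl((x_j,x_{j+i+1},\dots,x_{j+n})-(x_{j+i},x_{j+i+1},\dots,x_{j+n})\bigr)\,.
\end{equation}
In particular, if $w^{(j)}$ denotes $w$ with $x_j$ deleted, the component of $\delta w$ in $\cC_1\otimes\cC_{n-1}$ is
\begin{equation}\label{eq:edges}
\sum_{j=0}^n(x_j,x_{j+1})\otimes\bigl(w^{(j+1)}-w^{(j)}\bigr)\,.
\end{equation}

For finite $X$, let $\ff(X)$ be the free Lie algebra on symbols $e_x$, $x\in X$, viewed inside the free associative algebra. To $\phi\in\cC_n(X)^\vee$ we attach the derivation $D_\phi$ of the associative algebra given by
\[
D_\phi(e_x)=[e_x,\partial_x\phi]\,,\qquad
\partial_x\phi=\sum_{x_1,\dots,x_n\in X}\phi(x,x_1,\dots,x_n)\,e_{x_1}\cdots e_{x_n}\,.
\]
This is the correspondence of Drinfeld and Kontsevich between cyclic words and special derivations, see \cite[\S5.4]{Gon00}.

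\begin{lemma}\label{lem:derivations}
\begin{enumerate}
\item The map $\phi\mapsto D_\phi$ is injective, and $[D_\phi,D_\psi]=D_{[\phi,\psi]}$. Consequently $\cC(X)$ is a Lie coalgebra for every set $X$.
\item If $\phi$ has weight $n\geq2$ and $D_\phi=\ad Q$ with $Q\in\ff(X)$, then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $[D_\phi,D_\psi]$ sends $e_{x_0}$ to its commutator with
\[
[\partial_{x_0}\phi,\partial_{x_0}\psi]+D_\phi(\partial_{x_0}\psi)-D_\psi(\partial_{x_0}\phi)\,.
\]
The coefficient of $e_{x_1}\cdots e_{x_n}$ here is $(\phi\otimes\psi)\delta(x_0,\dots,x_n)$. Indeed, the first summand accounts for the tensors in which position $0$ occurs in both factors; these are the terms of \eqref{eq:cobracket} with $j=0$. The second accounts for those in which it occurs only in the right factor; these are the terms of \eqref{eq:arcs} with $1\leq j<j+i\leq n$. By antisymmetry the third accounts for the rest.

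In a free associative algebra, the centralizer of a nonzero element $\ell$ of degree one is $\Q[\ell]$. So if $D_\phi=0$, then $\partial_x\phi=\phi(x,\dots,x)e_x^n=0$ for all $x$. Thus $\cC(X)^\vee$ satisfies the Jacobi identity for finite $X$, and the coJacobi identity follows for every $X$.

In (ii) we may take $Q$ homogeneous of degree $n$. By cyclic symmetry $D_\phi$ kills $\ell=\sum_xe_x$, so $Q$ is a multiple of $\ell^n$. Since $\ell^n$ is not a Lie polynomial for $n\geq2$, we get $Q=0$, and so $\phi=0$.
\end{proof}

\subsection{Lie coalgebra \texorpdfstring{$\cA(F)$}{A(F)} and the specialization map}
The space $\cA(F)$ is the quotient of $\cC(F)$ by the following relations, where $b\in F$ and $m,x,y\in F^\times$:
\begin{align}
&(x_0+b,\dots,x_n+b)=(x_0,\dots,x_n)\,,\label{eq:translate}\\
&(0,x)+(0,y)=(0,xy)\,,\label{eq:log}\\
&(mx_0,\dots,mx_n)=(x_0,\dots,x_n)\quad\text{for }n\geq2\,,\label{eq:scale}\\
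&(1,0,\dots,0)=0\,.\label{eq:one}
\end{align}

For $a\in F$ and a nontrivial word $w=(x_0,\dots,x_n)$ over $F(t)$, put
\[
\Sp_{t\to a}w=(y_0(a),\dots,y_n(a))\in\cA_n(F)\,,\qquad y_i=\frac{x_i-x_0}{(t-a)^d}\,,\qquad d=\min_{i,j}\ord_a(x_i-x_j)\,.
\]
By \eqref{eq:translate}, it does not matter which letter is subtracted. Multiplying $w$ by a nonzero function multiplies all $y_i(a)$ by its leading coefficient at $a$. Hence \eqref{eq:translate}--\eqref{eq:one} are respected, and we obtain $\Sp_{t\to a}\colon\cA(F(t))\to\cA(F)$. Writing $w(a)$ for the result of evaluating each letter at $a$, we have
\begin{equation}\label{eq:evaluation}
\Sp_{t\to a}w=w(a)\quad\text{whenever $w(a)$ is defined and nontrivial.}
\end{equation}
Call a word \emph{reduced} if it has the form $(0,f_1,\dots,f_n)$, where the $f_i$ are polynomials with greatest common divisor $1$. For $n\geq2$ the reduced words span $\cA_n(F(t))$, and \eqref{eq:evaluation} applies to them at every $a\in F$.

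\begin{lemma}\label{lem:A}
The cobracket descends to $\cA(F)$, and $\Sp_{t\to a}$ is a morphism of Lie coalgebras.
\end{lemma}

\begin{proof}
Let $q\colon\cC(F)\to\cA(F)$ be the projection. It is immediate from \eqref{eq:cobracket} that $(q\otimes q)\delta$ respects \eqref{eq:translate}, \eqref{eq:log} and \eqref{eq:one}. For \eqref{eq:scale}, note that $q(mv)=q(v)+\lambda(v)$ for every word $v$, where $\lambda$ sends the nontrivial words of weight one to $(0,m)$ and all other words to zero. By \eqref{eq:edges},
\[
(\lambda\otimes\id)\delta w=(0,m)\otimes\sum_j\bigl(w^{(j+1)}-w^{(j)}\bigr)=0\,;
\]
the indices with $x_j=x_{j+1}$ may be included in the sum because they contribute zero. By antisymmetry also $(\id\otimes\lambda)\delta w=0$. Hence $(q\otimes q)\delta(mw)=(q\otimes q)\delta w$.

Now let $w$ be a nontrivial word over $F(t)$. Replacing each $x_i$ by $y_i$ changes the specialization of neither $w$ nor its subwords, so we may assume that $w(a)$ is defined and nontrivial. On words whose letters are regular at $a$, write $\Sp_{t\to a}=\alpha+\beta$, where $\alpha(v)=v(a)$. Then $\alpha$ commutes with $\delta$, and $\beta(v)=0$ unless $v(a)$ is trivial. If $\beta$ is nonzero on the left factor of a term of \eqref{eq:arcs}, then $x_j(a)=x_{j+i}(a)$, so $\alpha$ kills the right factor. Thus $\beta\otimes\alpha$ kills $\delta w$, and by antisymmetry so does $\alpha\otimes\beta$. So does $\beta\otimes\beta$, because the two factors of a term of \eqref{eq:cobracket} share a letter and together cover $w$. What remains is $(\alpha\otimes\alpha)\delta w=\delta\Sp_{t\to a}w$.
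\end{proof}

\subsection{Space of relations}
The spaces $\cR_n(F)$ and $\Lf_n(F)=\cA_n(F)/\cR_n(F)$ are defined by induction on $n$, for all infinite fields at once. Let $\cZ_n(F)$ be the kernel of $\delta\colon\cA_n(F)\to\bigwedge^2\Lf(F)$, which involves only the $\Lf_k(F)$ with $k<n$. Then
\[
\cR_1(F)=0\,,\qquad\cR_n(F)=(\Sp_{t\to0}-\Sp_{t\to1})\,\cZ_n(F(t))\quad\text{for }n\geq2\,.
\]
Field embeddings commute with $\delta$ and with specialization, so by induction they preserve $\cZ_n$ and $\cR_n$. The substitution $t\mapsto a+(b-a)t$ shows that any two distinct points $a,b\in F$ may be used in place of $0,1$. The proof of the next lemma follows \cite[\S2.3]{CMRR}.

\begin{lemma}\label{lem:relations}
For every infinite field $F$ and $a\in F$, the map $\Sp_{s\to a}$ sends $\cZ_n(F(s))$ into $\cZ_n(F)$, and it sends $\cR_n(F(s))$ into $\cR_n(F)$. Moreover, $\cR_n(F)\subseteq\cZ_n(F)$.
\end{lemma}

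\begin{proof}
We use induction on $n$, the case $n=1$ being clear. The first claim follows from Lemma~\ref{lem:A} and the second claim in lower weights, and it implies the third.

For the second claim, let $r=(\Sp_{t\to0}-\Sp_{t\to1})R$ with $R\in\cZ_n(F(s,t))$. Write $R$ as a combination of reduced words with letters in $F[s,t]$. None of them becomes trivial on a whole line $t=0$ or $t=1$. As $F$ is infinite, there is $b\in F$ such that all of them are nontrivial at $(s,t)=(b,0)$ and $(b,1)$. By \eqref{eq:evaluation} and the first claim,
\[
\Sp_{s\to b}r=(\Sp_{t\to0}-\Sp_{t\to1})\Sp_{s\to b}R\in\cR_n(F)\,.
\]
By the third claim $r\in\cZ_n(F(s))$, so $\Sp_{s\to a}r-\Sp_{s\to b}r$ lies in $\cR_n(F)$ as well.
\end{proof}

The inclusions $\cR_n(F)\subseteq\cZ_n(F)$ say that $\cR(F)$ is a Lie coideal, so Theorem~\ref{thm:main}(i) is proved. By the Milnor--Moore theorem \cite{MM65}, the universal coenveloping coalgebra gives an equivalence from positively graded Lie coalgebras to commutative graded connected Hopf algebras, inverse to taking indecomposables. It therefore suffices to prove (ii) and (iii) for Lie coalgebras.

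\section{Correlators}\label{sec:correlators}
From now on, either $F=\CC$ and $\cT$ is the category of rational mixed Hodge--Tate structures, or $F\subset\CC$ is a number field and $\cT$ is the category of mixed Tate motives over $F$. We write $\cL$ for the Lie coalgebra of $\cT$, that is, for $\cL^{\QHod}$ or $\cL^{\cM}(F)$.

\subsection{Fundamental groups and correlators}\label{sec:pi1}
A functional $\xi\in\cL_n^\vee$ acts on the fibre functor $\omega(M)=\bigoplus_k\Hom(\Q(k),\gr^W_{-2k}M)$. This action raises degrees by $n$, commutes with morphisms, and obeys the Leibniz rule on tensor products.

Let $Y$ be the complement of finitely many hyperplanes in an affine space, all defined over $F$. Denote by $\pp(Y)$ the rational graded Lie algebra of the lower central series of $\pi_1(Y(\CC))$. It is independent of the base point and is generated by $H_1(Y(\CC),\Q)$. We use three standard facts.

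\begin{enumerate}[label={\rm(F\arabic*)},ref={\rm(F\arabic*)}]
\item\label{F:functor} \emph{Functoriality} (\cite{Hai87}, \cite[\S3--4]{DG05}). For $y\in Y(F)$, the Lie algebra of the unipotent completion of $\pi_1(Y,y)$ is a pro-object of $\cT$, functorial in the pointed variety $(Y,y)$, and $\omega$ sends it to the completion of $\pp(Y)$. So $\xi$ defines a derivation $\xi_{Y,y}$ of $\pp(Y)$, and $h_*\xi_{Y,y}=\xi_{Y',h(y)}h_*$ for every morphism $h\colon Y\to Y'$ of such varieties.

\item\label{F:cor} \emph{Definition of correlators} (\cite{Gon19}, \cite[\S2.4]{Gon19B}). If $Y=\Aff^1\setminus S$ with $S\subset F$ finite, then $\pp(Y)=\ff(S)$, where $e_s$ is the class of a small loop around $s$. Here the tangent vector $v=\partial_{1/x}$ at $\infty$ may also serve as a base point. The path torsors are defined in $\cT$ \cite[Th\'eor\`eme~4.4]{DG05}, so changing the base point changes $\xi_{Y,y}$ by an inner derivation. The correlators $\cor(x_0,\dots,x_n)\in\cL_n$ are the coefficients of the action at $v$: putting $c=\xi\circ\cor\in\cC_n(S)^\vee$, we have
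\[
\xi_{Y,v}=D_c\,,\qquad\partial_sc\in\ff(S)\quad\text{for all }s\in S\,.
\]
They do not change when $S$ is enlarged, and they form a morphism of Lie coalgebras $\cor\colon\cC(F)\to\cL$. For $x\neq y$ one has $\cor(x,y)=y-x$ in $\cL_1=F^\times\otimes\Q$.

\item\label{F:braid} \emph{Braid relations} (\cite{Koh85}, \cite{FR85}). For a finite set $T$, let $\Conf_T\subseteq\Aff^T$ be the complement of the hyperplanes $x_i=x_j$, and let $\tau_{ij}=\tau_{ji}$ be the class of a small loop around $x_i=x_j$. The fibres of $\Conf_{T\sqcup\{*\}}\to\Conf_T$ are lines with punctures indexed by $T$, and the resulting sequence
\begin{equation}\label{eq:fibration}
0\lra\ff(T)\lra\pp(\Conf_{T\sqcup\{*\}})\lra\pp(\Conf_T)\lra0
\end{equation}
is exact. In the middle term, $[\tau_{ij},e_i]=[e_i,e_j]$ and $[\tau_{ij},e_k]=0$ for $i\neq j$ in $T$ and $k\in T\setminus\{i,j\}$.
\end{enumerate}

Other sign conventions in \ref{F:cor} multiply all correlators of a given weight by one sign, which does not affect the linear relations proved below.

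\begin{lemma}\label{lem:affine}
The map $\cor$ factors through $\cA(F)$.
\end{lemma}

\begin{proof}
In weight one this follows from the formula for $\cor(x,y)$. Let $n\geq2$, $\xi\in\cL_n^\vee$ and $c=\xi\circ\cor$. An invertible affine map $h$ identifies $\Aff^1\setminus S$ with $\Aff^1\setminus h(S)$ and sends $e_s$ to $e_{h(s)}$. By \ref{F:functor} and \ref{F:cor}, the derivation $D_{c\circ h}-D_c$ of $\ff(S)$ is inner, so $c\circ h=c$ by Lemma~\ref{lem:derivations}(ii). Also $c(1,0,\dots,0)=0$, since it is the coefficient of $e_0^n$ in the Lie polynomial $\partial_1c$. As $\xi$ is arbitrary, $\cor$ respects \eqref{eq:translate}, \eqref{eq:scale} and \eqref{eq:one}.
\end{proof}

\subsection{Monodromy}\label{sec:monodromy}
For $s\in F$, the formula $\nu_s(f,g)=\ord_s(f-g)$, for $f\neq g$, defines a functional on $\cA_1(F(t))=\Lf_1(F(t))$. For finite $S\subset F$ we obtain a homomorphism of graded Lie algebras
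\[
\rho\colon\ff(S)\lra\Lf(F(t))^\vee\,,\qquad e_s\longmapsto\nu_s\,.
\]
We keep the same notation for the pullbacks of these functionals to $\cA(F(t))$, and to $\cC(T)$ for $T\subseteq F(t)$. Pulling back preserves brackets.

Let $T\subset F[t]$ be finite, and suppose that $S$ contains all complex roots of the differences of distinct elements of $T$. Put $U=\Aff^1\setminus S$ and choose $b\in U(F)$. Fix $\xi\in\cL_n^\vee$, let $c=\xi\circ\cor$, and define $c_b\in\cC_n(T)^\vee$ by $c_b(w)=c(w(b))$. By \ref{F:cor} we have $\xi_{U,b}=D_c+\ad Q$ for some $Q\in\ff(S)$ of degree $n$. In other words, for $a\in S$,
\begin{equation}\label{eq:P}
\xi_{U,b}(e_a)=[e_a,P_a]\,,\qquad P_a=\partial_ac-Q\in\ff(S)\,.
\end{equation}

\begin{lemma}\label{lem:monodromy}
For every $a\in S$, the functional $c_b+\rho(P_a)$ commutes with $\nu_a$ in $\cC(T)^\vee$.
\end{lemma}

\begin{proof}
Let $\Out$ be the Lie algebra of derivations of $\ff(T)$ modulo inner ones. The adjoint action in \eqref{eq:fibration} gives a homomorphism $\pp(\Conf_T)\to\Out$. Composing it with the map induced by
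\[
h\colon U\lra\Conf_T\,,\qquad t\longmapsto(f(t))_{f\in T}\,,
\]
we obtain the monodromy $\mu\colon\ff(S)\to\Out$. The image of a small loop around $s$ winds $\ord_s(f-g)$ times around the hyperplane $x_f=x_g$, so $h_*e_s=\sum_{\{f,g\}}\nu_s(f,g)\tau_{fg}$. By \ref{F:braid}, $\mu(e_s)$ is represented by $e_f\mapsto\sum_{g\neq f}\nu_s(f,g)[e_f,e_g]$, which is $D_{\nu_s}$. By Lemma~\ref{lem:derivations}(i), $\mu(P)$ is represented by $D_{\rho(P)}$ for every $P\in\ff(S)$.

Let $Y$ be the fibre over $h(b)$, and choose $y\in Y(F)$. With the base points $b$, $h(b)$ and $y$, the action of $\xi$ commutes with $h_*$ and with the maps in \eqref{eq:fibration}, by \ref{F:functor}. The Leibniz rule $\ad(\xi u)=[\xi,\ad u]$ in the middle term of \eqref{eq:fibration} therefore gives
\[
\mu(\xi_{U,b}\,e_a)=[\xi_{Y,y},\mu(e_a)]\quad\text{in }\Out.
\]
By \ref{F:cor}, the class of $\xi_{Y,y}$ is represented by $D_{c_b}$. In view of \eqref{eq:P}, the derivations $D_{[\nu_a,\rho(P_a)]}$ and $D_{[c_b,\nu_a]}$ thus differ by an inner derivation. They have degree $n+1\geq2$, so $[\nu_a,\rho(P_a)]=[c_b,\nu_a]$ by Lemma~\ref{lem:derivations}(ii).
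\end{proof}

\subsection{Collisions}\label{sec:collisions}
The next lemma is purely combinatorial.

\begin{lemma}\label{lem:collision}
Let $a\in F$, and let $T\subset F[t]$ be a set which contains the constant $\bar x=x(a)$ for each $x\in T$. If $\psi\in\cC_n(T)^\vee$ commutes with $\nu_a$, then $\psi(w)=\psi(w(a))$ for every word $w$ such that $w(a)$ is nontrivial.
\end{lemma}

\begin{proof}
Put $\phi(w)=\psi(w)-\psi(w(a))$. Say that two letters $x,y$ \emph{collide} if $x\neq y$ and $\bar x=\bar y$, or equivalently if $\nu_a(x,y)\neq0$. For every word $z=(z_0,\dots,z_{n+1})$ we have
\begin{equation}\label{eq:commute}
\sum_{j=0}^{n+1}\nu_a(z_j,z_{j+1})\bigl(\phi(z^{(j+1)})-\phi(z^{(j)})\bigr)=0\,.
\end{equation}
Indeed, by \eqref{eq:edges} the same sum for $\psi$ is $[\nu_a,\psi](z)=0$, and $z^{(j+1)}(a)=z^{(j)}(a)$ whenever $z_j$ and $z_{j+1}$ collide.

Suppose that $w$ is a counterexample, so that $w(a)$ is nontrivial and $\phi(w)\neq0$. Then $w$ has a nonconstant letter. Take a maximal run of consecutive letters which have the same value at $a$ and include a nonconstant one. Let $x$ be the first nonconstant letter of the run, and $y$ the letter preceding the run. Then
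\[
w=(y,\{\bar x\}^k,x,u)\,,\qquad\bar y\neq\bar x\,,\quad x\neq\bar x\,,
\]
where $\{\bar x\}^k$ stands for $k\geq0$ copies of $\bar x$, and $u$ is a possibly empty string. Among all counterexamples written in this form, choose one with the fewest nonconstant letters and, subject to that, with the largest $k$.

Apply \eqref{eq:commute} to $z=(y,\{\bar x\}^{k+1},x,u)$. Each word that occurs arises by deleting a letter of $z$ which collides with a neighbour. There are four cases.
\begin{itemize}
\item Deleting $x$ gives $(y,\{\bar x\}^{k+1},u)$. This word is nontrivial at $a$ and has fewer nonconstant letters than $w$, so $\phi$ vanishes on it.
\item Deleting a letter of $u$ gives a word $(y,\{\bar x\}^{k+1},x,u')$. It has no more nonconstant letters than $w$ and a larger $k$, so $\phi$ vanishes on it.
\item The letter $y$ can only collide with the last letter $y'$ of $u=(u',y')$. Deleting $y$ then gives $(y',\{\bar x\}^{k+1},x,u')$ with $\bar y'=\bar y$, and $\phi$ vanishes on it for the same reason.
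\item Of the $k+1$ copies of $\bar x$, only the last collides with a neighbour, namely $x$. Deleting it gives $w$.
\end{itemize}
So \eqref{eq:commute} reduces to $\nu_a(\bar x,x)\,\phi(w)=0$, a contradiction.
\end{proof}

\section{Realizations}\label{sec:realizations}

\subsection{The difference of two specializations}
Let $n\geq2$, and write $R\in\cA_n(F(t))$ as a combination of reduced words. Let $T\subset F[t]$ consist of their letters together with the values of these letters at $0$ and $1$. We say that $R$, so written, is \emph{split} if the differences of distinct elements of $T$ have all their roots in $F$. In that case, let $S$ consist of these roots together with $0$ and $1$.

\begin{proposition}\label{prop:difference}
Let $R$ be split, let $\xi\in\cL_n^\vee$, and put $c=\xi\circ\cor$. Then
\begin{equation}\label{eq:difference}
c(\Sp_{t\to0}R-\Sp_{t\to1}R)=\rho(\partial_0c-\partial_1c)(R)\,.
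\end{equation}
If moreover $R\in\cZ_n(F(t))$, then $\cor(\Sp_{t\to0}R-\Sp_{t\to1}R)=0$.
\end{proposition}

\begin{proof}
Choose $b\in F\setminus S$. Let $w$ be one of the reduced words in $R$, and let $a\in\{0,1\}$. By Lemmas~\ref{lem:monodromy} and~\ref{lem:collision}, the functional $c_b+\rho(P_a)$ takes the same value on $w(a)$ as on $w$. On words with constant letters $c_b$ agrees with $c$, while the $\nu_s$ vanish, and hence so do all Lie polynomials in them. Therefore
\[
c(w(a))=c(w(b))+\rho(P_a)(w)\,.
\]
Subtracting the case $a=1$ from the case $a=0$, and using \eqref{eq:evaluation} and \eqref{eq:P}, we get \eqref{eq:difference}.

The Lie polynomial $\partial_0c-\partial_1c$ has degree $n\geq2$, so its image under $\rho$ is a sum of commutators $(\phi\otimes\psi)\circ\delta$ with $\phi,\psi\in\Lf(F(t))^\vee$. These vanish on $\cZ_n(F(t))$ by definition. Since $\xi$ is arbitrary, the last claim follows.
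\end{proof}

\begin{remark}
By the Dynkin--Specht--Wever theorem, \eqref{eq:difference} amounts to the following identity in $\cL_n$, valid for every split $R$:
\begin{align*}
&\cor(\Sp_{t\to0}R-\Sp_{t\to1}R)\\
&\quad=\frac1n\sum_{s_1,\dots,s_n\in S}[\dots[\nu_{s_1},\nu_{s_2}],\dots,\nu_{s_n}](R)\,\bigl(\cor(0,s_1,\dots,s_n)-\cor(1,s_1,\dots,s_n)\bigr)\,.
\end{align*}
For $R=(x^2t^2,0,1)$ with $x\in F^\times$ it gives $\cor(x^2,0,1)=2\cor(x,0,1)+2\cor(-x,0,1)$, which is the correlator form of \eqref{eq:duplication}.
\end{remark}

\subsection{Hodge realization}
Over $\CC$ every $R$ is split. By Lemma~\ref{lem:affine} and Proposition~\ref{prop:difference}, the morphism $\cor\colon\cA(\CC)\to\cL^{\QHod}$ kills $\cR(\CC)$. For a subfield $F\subseteq\CC$ we compose with $\Lf(F)\to\Lf(\CC)$. This proves Theorem~\ref{thm:main}(ii). \qed

\subsection{Motivic realization}
Let $F$ be a number field, and let $r=\Sp_{t\to0}R-\Sp_{t\to1}R$ with $R\in\cZ_n(F(t))$ and $n\geq2$. Over some finite extension $F'$ the element $R$ becomes split. Motivic fundamental groups, and hence correlators, commute with extension of scalars. So by Proposition~\ref{prop:difference} the element $\cor(r)$ lies in the kernel of $\cL^{\cM}(F)\to\cL^{\cM}(F')$.

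This kernel is zero. Indeed, a nonzero element of least weight $k$ in it would have zero cobracket, and so would belong to $\Ext^1(\Q(0),\Q(k))=K_{2k-1}(F)\otimes\Q$. This group injects into $K_{2k-1}(F')\otimes\Q$, because composing with the transfer gives multiplication by $[F':F]$. Hence $\cor(r)=0$, which proves Theorem~\ref{thm:main}(iii). \qed

\end{document}
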